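\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diver}{\operatorname{div}}
\allowdisplaybreaks

\title[Nonuniqueness without phase crossing]
{Nonuniqueness without Phase Crossing and a Sharp Uniqueness Class for the Lagrangian Mean Curvature Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

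\begin{document}

\begin{abstract}
Bhattacharya and Ogden showed that the Dirichlet problem for the Lagrangian mean curvature equation can have a continuum of viscosity solutions when the phase crosses a special value. We show that no crossing is needed. In every dimension $n\geq2$ and for every $\gamma<1$, uniqueness fails for a $C^\gamma$ phase that only touches a given special value from a given side. This determines the intervals of phases on which uniqueness holds. It also shows that uniqueness fails in the critical and supercritical range $\psi\geq(n-2)\frac\pi2$. In that range we find the exact threshold: for $C^\gamma$ phases, a $C^{1,\alpha}$ solution is necessarily the only viscosity solution if and only if $\alpha+\gamma\geq1$. For $n\geq3$ and $\alpha+\gamma<1$, we also construct crossing phases with a whole segment of $C^{1,\alpha}$ solutions.
\end{abstract}

\maketitle

\section{Introduction}

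We study viscosity solutions of
\begin{equation}\label{DP}
 \begin{cases}
 \displaystyle \F(D^2u):=\sum_{i=1}^n\arctan\lambda_i(D^2u)=\psi(x)&\text{in }\Omega,\\[4pt]
 u=g&\text{on }\partial\Omega,
 \end{cases}
\end{equation}
on a bounded domain $\Omega\subset\R^n$, with a continuous phase $\psi$ taking values in $(-n\frac\pi2,n\frac\pi2)$. The \emph{special values} of the phase are
\[
 \theta_k=(n-2k)\frac\pi2,\qquad k=1,\dots,n-1,
\]
and $\Theta=\theta_1=(n-2)\frac\pi2$ is the \emph{critical phase}. Bhattacharya-Ogden \cite{BO} proved that \eqref{DP} can have a continuum of solutions if $\psi$ crosses a special value. Our first result is that this can already happen when $\psi$ touches one.

\begin{theorem}\label{thm:main}
Let $n\geq2$, let $\theta$ be a special value, and let $0<\gamma<1$ and $\varepsilon>0$. There exist $\psi\in C^\gamma(\overline{B_1})$ and $g\in C^{0,1}(\partial B_1)$ with
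\[
 \psi\geq\theta,\qquad \|\psi-\theta\|_{C^\gamma(\overline{B_1})}\leq\varepsilon,
\]
such that \eqref{DP}, with $\Omega=B_1$, has a continuum of viscosity solutions in $C(\overline{B_1})$. The same holds with $\psi\leq\theta$.

Moreover, if $\theta=\Theta$ and $0<\alpha<1-\gamma$, the example with $\psi\geq\Theta$ can be chosen so that one of the solutions belongs to $C^{1,\alpha}(\overline{B_1})$.
\end{theorem}

Combined with the comparison theorem of Cirant-Payne \cite{CP}, this identifies the phase ranges in which uniqueness holds.

\begin{corollary}\label{cor:range}
Let $J\subset(-n\frac\pi2,n\frac\pi2)$ be an interval with more than one point. Problem \eqref{DP} on $B_1$ has at most one viscosity solution for all $\psi\in C(\overline{B_1};J)$ and $g\in C(\partial B_1)$ if and only if $J$ contains no special value, not even as an endpoint.
\end{corollary}

Our second result shows that the condition $\alpha<1-\gamma$ in Theorem~\ref{thm:main} is optimal, including at the endpoint.

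\begin{theorem}\label{thm:unique}
Let $n\geq2$ and $\alpha,\gamma\in(0,1)$ with $\alpha+\gamma\geq1$. Let $\psi\in C^\gamma_{\rm loc}(\Omega)$ satisfy $\Theta\leq\psi<n\frac\pi2$. If \eqref{DP} has a viscosity solution $u\in C^{1,\alpha}_{\rm loc}(\Omega)\cap C(\overline\Omega)$, then $u$ is its only viscosity solution in $C(\overline\Omega)$.
\end{theorem}

The solutions in \cite{BO} have corners. When the phase may cross a special value, we can make every member of the family differentiable.

\begin{theorem}\label{thm:C1}
Let $n\geq3$, let $\theta$ be a special value, and let $\alpha,\gamma>0$ with $\alpha+\gamma<1$. There exist a phase $\psi\in C^\gamma(\overline{B_1};(-n\frac\pi2,n\frac\pi2))$ crossing $\theta$ and functions $u,h\in C^{1,\alpha}(\overline{B_1})$, with $h\not\equiv0$ compactly supported in $B_1$, such that $u+th$ is a viscosity solution of $\F(D^2w)=\psi$ in $B_1$ for every $t\in[0,1]$.
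\end{theorem}

For constant $\psi$, the equation is the special Lagrangian equation of Harvey-Lawson \cite{HL82}, and uniqueness holds for every value of the constant \cite{HL09}. For continuous $\psi$, comparison holds as long as $\psi$ avoids the special values \cite{CP}. Harvey-Lawson \cite{HL21} asked what happens for general continuous phases, which may attain or cross these values. Brustad \cite{Brustad} disproved comparison, and Bhattacharya-Ogden \cite{BO} disproved uniqueness. In both works the phase crosses the special value, so the one-sided case was left open.

The one-sided case includes the critical and supercritical range $\psi\geq\Theta$, where most of the regularity theory takes place. There the superlevel sets of $\F$ are convex, by Yuan \cite{Yuan}, and Wang-Yuan \cite{WY} proved Hessian estimates for constant phases. Collins-Picard-Wu \cite{CPW} solved the Dirichlet problem for smooth supercritical phases. Interior estimates for variable phases reaching $\Theta$ were obtained by Bhattacharya-Mooney-Shankar \cite{BMS} and Ding \cite{Ding}, among others. Recently, Chen-Zhou-Zhu \cite{CZZ} proved that for $n\geq3$ and Lipschitz $\psi\geq\Theta$ every viscosity solution is classical, and hence unique. By Theorem~\ref{thm:main}, uniqueness is lost for every H\"older exponent below one. Theorem~\ref{thm:unique} says how much regularity of one solution restores it. A related balance between the H\"older exponents of the phase and of the gradient appears in the regularity theorem of Bhattacharya-Shankar \cite{BS} for convex solutions.

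We do not know whether Theorem~\ref{thm:unique} holds for phases that cross a special value. We also do not know whether two different $C^{1,\alpha}$ solutions can have the same boundary values when $\psi\geq\Theta$; in Theorem~\ref{thm:main} only one solution is shown to have this regularity.

\subsection*{Outline of the Proof}
From \cite{Brustad,BO} we take the idea that the equation does not detect a singular part of the Hessian at points where the corresponding eigenvalue is already infinite. Those examples use concave corners along hyperplanes. These cannot occur when $\psi\geq\Theta$, since solutions are then subharmonic. We instead put a concave singular measure on a Cantor set $Z$ in the $x_n$-axis, and smooth it out at a scale proportional to the distance from the axis. The other eigenvalues are made much larger in absolute value than the one in the $x_n$-direction, which keeps the phase above the special value. Changing the mass of the singular measure gives a subsolution and a supersolution that agree on the axis. Perron's method on $B_1\setminus Z$ then produces new solutions. Cantor sets play a similar role in the singular minimizers of Fonseca-Mal\'y-Mingione \cite{FMM}.

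For Theorem~\ref{thm:unique}, we approximate by smooth supercritical solutions, as in \cite{Zhou,CZZ}, and compare these with a subsolution mollified at scale $\ell$. An Alexandrov contact argument shows that a failure of comparison forces a fixed amount of volume of the gradient graph over the region where $\psi-\Theta$ is of order $\ell^\gamma$. This happens at every small dyadic scale, while the total volume is bounded. Theorem~\ref{thm:C1} follows the higher-dimensional construction of \cite{BO}, with each corner spread over a Cantor set.

\subsection*{Organization}
Section~\ref{sec:prelim} collects the comparison principle, three matrix lemmas, and the Cantor functions we use. Theorem~\ref{thm:main} and Corollary~\ref{cor:range} are proved in Section~\ref{sec:one}, Theorem~\ref{thm:unique} in Section~\ref{sec:unique}, and Theorem~\ref{thm:C1} in Section~\ref{sec:C1}.

\section{Preliminaries}\label{sec:prelim}

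We write $\|A\|$ for the operator norm and $V(A)=|\det(I+\ii A)|$ for the volume element. For symmetric matrices, $|\F(A)-\F(B)|\leq n\|A-B\|$.

An upper semicontinuous function $u$ is a viscosity \emph{subsolution} if $\F(D^2\varphi(x))\geq\psi(x)$ whenever $\varphi\in C^2$ touches $u$ from above at $x$. \emph{Supersolutions} are defined symmetrically, and a \emph{solution} is a continuous function that is both. These notions are stable when the functions and the phases converge uniformly \cite{CIL}. In particular, a continuous subsolution plus a convex function is a subsolution, as one sees by mollifying the convex function.

The first lemma is \cite[Theorem 6.18]{CP}. We recall the short proof; see also \cite[Section 3]{Brustad}.

\begin{lemma}\label{lem:comparison}
Let $\Omega$ be bounded and open, and let $\psi\in C(\Omega;(-n\frac\pi2,n\frac\pi2))$ take no special value. If $u$ is a subsolution and $v$ is a supersolution, semicontinuous on $\overline\Omega$, and $u\leq v$ on $\partial\Omega$, then $u\leq v$ in $\Omega$.
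\end{lemma}

\begin{proof}
Otherwise, for small $\eta>0$, the maximum of $u+\eta|x|^2-v$ is attained only in $\Omega$. The theorem on sums \cite[Section 3]{CIL} gives $x_j,y_j\to x_0\in\Omega$ and $X_j\leq Y_j$ with
\[
 \psi(x_j)\leq\F(X_j-2\eta I)\leq\F(X_j)\leq\F(Y_j)\leq\psi(y_j).
\]
Thus $\F(X_j)-\F(X_j-2\eta I)\to0$, so all eigenvalues of $X_j$ tend to infinity in absolute value. Then $\psi(x_0)=\lim\F(X_j)$ is a special value or $\pm n\frac\pi2$, a contradiction.
\end{proof}

The next lemma computes the phase of the Hessians in Section~\ref{sec:one}. Throughout, $\delta=\frac1{20n}$.

\begin{lemma}\label{lem:inverse}
Let $M=D-S$ be symmetric, where $D=\diag(d_1,\dots,d_{n-1},-\beta)$ has $k$ negative entries and
\[
 \beta>0,\qquad |d_i|\geq\beta/\delta,\qquad \|S\|\leq3\delta\beta.
\]
Put $T=D^{-1}$. Then $M$ is invertible, and $N=M^{-1}=(I-TS)^{-1}T$ satisfies
\begin{equation}\label{eq:N}
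 \|N+\beta^{-1}e_n\otimes e_n\|\leq\frac{5\delta}\beta,\qquad \|N\|\leq\frac2\beta,\qquad |Ne_i|\geq\frac1{2|d_i|}\quad(i<n).
\end{equation}
Moreover, $\F(\Lambda M)=\theta_k-\F(N/\Lambda)$ for every $\Lambda>0$.
\end{lemma}

\begin{proof}
We have $\|T\|=1/\beta$ and $\|TS\|\leq3\delta<\frac14$. Hence $D-\tau S$ is invertible for $0\leq\tau\leq1$, so $M$ has $k$ negative eigenvalues, and $\|N-T\|\leq4\delta/\beta$. This gives the first two bounds. The third follows from $1=\langle Ne_i,Me_i\rangle\leq2|d_i||Ne_i|$. The last assertion follows from $\arctan\lambda=\frac\pi2\operatorname{sgn}\lambda-\arctan\frac1\lambda$.
\end{proof}

The following two lemmas are used in the uniqueness proof.

\begin{lemma}\label{lem:det}
If $X\leq Y$, then $\det(Y-X)\leq(\F(Y)-\F(X))^n\,V(X)V(Y)$.
\end{lemma}

\begin{proof}
Let $P=Y-X$, $A_\tau=X+\tau P$, and $R_\tau=(I-\ii A_\tau)^{-1}$. Then $R_\tau'=\ii R_\tau PR_\tau$. Since $R_\tau P^{1/2}$ is the transpose of $P^{1/2}R_\tau$,
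\[
 \|R_\tau'\|\leq\|P^{1/2}R_\tau\|^2\leq\tr\big(P(I+A_\tau^2)^{-1}\big)=\frac d{d\tau}\F(A_\tau).
\]
Thus $\|R_1-R_0\|\leq\F(Y)-\F(X)$. Now take determinants in the identity $R_1-R_0=\ii R_1PR_0$.
\end{proof}

\begin{lemma}\label{lem:scaling}
For $0<H_0<\pi$ there is $K_0=K_0(n,H_0)$ such that, whenever $\F(A)\geq\Theta$ and $s\geq0$,
\[
 \F\big(e^{-s}A+(1-e^{-s})K_0I\big)-\Theta\geq\min\{e^s(\F(A)-\Theta),\,H_0\}.
\]
\end{lemma}

\begin{proof}
Call the left side $h(s)$, and write the eigenvalues of the matrix there as $\cot\vartheta_i$ with $\vartheta_i\in(0,\pi)$. Then $h=\pi-\sum\vartheta_i$ and
\[
 h'-h=\sum_{i=1}^n\big(K_0\sin^2\vartheta_i-\sin\vartheta_i\cos\vartheta_i+\vartheta_i\big)-\pi.
\]
Every summand is nonnegative. If $h\leq H_0$, then some $\vartheta_i\geq(\pi-H_0)/n$. For large $K_0$ the corresponding summand exceeds $\pi$, because $\vartheta-\sin\vartheta\cos\vartheta=\pi+O((\pi-\vartheta)^3)$ as $\vartheta\to\pi$. So $h'>h$ whenever $h\leq H_0$. Since $h(0)\geq0$, the lemma follows.
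\end{proof}

Finally, we introduce the functions of one variable used in both constructions. Given $\alpha,\gamma>0$ with $\alpha+\gamma<1$, set
\begin{equation}\label{eq:p}
 p=\frac{1-\alpha+\gamma}2,\qquad\text{so that}\qquad \gamma<p<1-\alpha,\quad 2p+\alpha-1=\gamma.
\end{equation}
Let $E\subset[-\frac14,\frac14]$ be the Cantor set obtained by repeatedly keeping the two end subintervals of relative length $2^{-1/\alpha}$. Let $\mu$ be its natural probability measure, and let $d_E=\dist(\cdot,E)$. For every interval $I$,
\[
 \mu(I)\leq C|I|^\alpha,\qquad |I\cap\{d_E<s\}|\leq Cs^{1-\alpha}|I|^\alpha\quad(0<s\leq|I|),
\]
and $\mu(I)\geq c|I|^\alpha$ if $I$ is centered on $E$ and $|I|\leq1$. Summing over dyadic $s$ gives $\int_Id_E^{-p}\leq C|I|^{1-p}$. Define
\begin{equation}\label{eq:f}
 \phi(y)=\int|y-z|\,d\mu(z),\qquad q''=d_E^{-p},\quad q(0)=q'(0)=0,\qquad f=\phi+q.
\end{equation}
These functions are convex and belong to $C^{1,\alpha}_{\rm loc}(\R)$. We have $\phi''=2\mu$ and
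\begin{equation}\label{eq:phi}
 |y|\leq\phi(y)\leq\max\{|y|,\tfrac14\}.
\end{equation}
A superscript $\ell$ on a function of one variable denotes convolution with an even mollifier supported in $[-\ell,\ell]$. Note that $(q^\ell)''\geq(d_E+\ell)^{-p}$.

\section{The one-sided construction}\label{sec:one}

Fix $\theta=\theta_k$ and $\alpha,\gamma>0$ with $\alpha+\gamma<1$. Write $x=(x',x_n)$, and set
\[
 Z=\{0\}\times E,\qquad r(x)=\dist(x,Z)=\big(|x'|^2+d_E(x_n)^2\big)^{1/2}.
\]
Let $\eta$ be a smooth radial probability density on $\R^{n-1}$ that is positive exactly on $\{|\omega|<\delta\}$. Let $\eta_1(\omega)=4^{n-1}\eta(4\omega)$, and fix $C_0$ with $\eta_1\leq C_0\eta$. Define
\[
 G(x)=\int f(x_n+\omega\cdot x')\,\eta(\omega)\,d\omega,\qquad
 \Phi(x)=\int\phi(x_n+\omega\cdot x')\,\eta_1(\omega)\,d\omega.
\]
Both functions are convex and locally $C^{1,\alpha}$. Put $\beta=G_{nn}$.

\begin{lemma}\label{lem:G}
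The Hessians of $G$ and $\Phi$ are locally Lipschitz off $Z$. On $B_2\setminus Z$,
\begin{equation}\label{eq:Gbounds}
 (2r)^{-p}\leq\beta\leq Cr^{\alpha-1},\qquad |D^3G|\leq Cr^{\alpha-2}\quad\text{a.e.}
\end{equation}
At points of $B_2\setminus Z$ where $D^2\Phi\neq0$, we have $x'\neq0$ and $\beta\geq c|x'|^{\alpha-1}$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the one-dimensional marginal of $\eta$. It is smooth, even, and positive exactly on $(-\delta,\delta)$. For $x'\neq0$,
\begin{equation}\label{eq:kernel}
 G(x)=\int f(y)\,\kappa\Big(\frac{y-x_n}{|x'|}\Big)\frac{dy}{|x'|}.
\end{equation}
So $G$, and likewise $\Phi$, is smooth off the $x_n$-axis. Near a point of the axis outside $Z$, the function $\Phi$ is affine and $f''$ is Lipschitz on the relevant interval. This proves the first assertion. The lower bound for $\beta$ follows from $f''\geq d_E^{-p}$ and $d_E(x_n+\omega\cdot x')\leq2r$.

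Suppose $|x'|\geq d_E(x_n)$, so that $r\leq2|x'|$. Subtract from $f$ its tangent line at $x_n$. This changes $G$ by an affine function, and the remainder is $O(|x'|^{1+\alpha})$ on the support of the kernel in \eqref{eq:kernel}. Differentiating the kernel gives the upper bounds. If instead $|x'|<d_E(x_n)$, then $d_E(x_n+\omega\cdot x')\geq r/4$ for $|\omega|\leq\delta$. Hence $\beta\leq Cr^{-p}$ and $|D^3G|\leq Cr^{-p-1}$, which suffices because $p<1-\alpha$.

Finally, if $D^2\Phi(x)\neq0$, then $x'\neq0$ and some $z\in E$ satisfies $|z-x_n|\leq\delta|x'|/4$. Since $\kappa\geq c$ on $[-\frac\delta2,\frac\delta2]$, formula \eqref{eq:kernel} gives
\[
 \beta(x)\geq\frac c{|x'|}\,\mu\big(\{|y-z|\leq\delta|x'|/4\}\big)\geq c|x'|^{\alpha-1}.\qedhere
\]
\end{proof}

Let $G^\ell$ and $\Phi^\ell$ be defined with $f^\ell$ and $\phi^\ell$ in place of $f$ and $\phi$. They are the mollifications of $G$ and $\Phi$ in the variable $x_n$. For $0\leq t\leq\frac1{2C_0}$,
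\[
 D^2(G^\ell-t\Phi^\ell)(x)=\int(\omega,1)\otimes(\omega,1)\,m(\omega)\,d\omega,
\]
where $m(\omega)$ lies between $\frac12$ and $1$ times $(f^\ell)''(x_n+\omega\cdot x')\eta(\omega)$. Since $|\omega|\leq\delta$ on the support of $m$, we may write
\begin{equation}\label{eq:split}
 D^2(G^\ell-t\Phi^\ell)=\beta_t^\ell\,e_n\otimes e_n+S_t^\ell,\qquad \beta_t^\ell=\int m,\qquad \|S_t^\ell\|\leq3\delta\beta_t^\ell.
\end{equation}
By \eqref{eq:Gbounds} and the local bound $(f^\ell)''\leq C\ell^{\alpha-1}$, there is $C_1$ such that, for small $\ell$,
\begin{equation}\label{eq:betal}
 \tfrac12(2r+\ell)^{-p}\leq\beta_t^\ell\leq C_1(|x'|+\ell)^{\alpha-1}\quad\text{on }\overline{B_1}.
\end{equation}
As $\ell\to0$, the quantities $\beta_t^\ell$ and $S_t^\ell$ converge locally uniformly off $Z$ to limits $\beta_t$ and $S_t$. These satisfy the same relations with $\ell=0$, and $\beta/2\leq\beta_t\leq\beta$.

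We now define the functions. Put $(s_i,b_i)=(1,0)$ for $i\leq n-k$ and $(s_i,b_i)=(-1,1)$ for $n-k<i\leq n-1$. Let
\[
 a(y)=\frac{|y|^{1+\alpha}}{\alpha(1+\alpha)},\qquad A=\frac{2C_1}\delta.
\]
Given $K\geq1$, to be fixed in Proposition~\ref{prop:super}, set
\[
 K'=1+\frac K\alpha,\qquad t_0=\min\Big\{\frac1{2C_0},\frac A{2K},\frac1{K'}\Big\}.
\]
For $0\leq t\leq t_0$, define
\begin{equation}\label{eq:wt}
 w_t(x)=\sum_{i<n}\Big((s_iA-tK)\,a(x_i)+(tK'-b_i)|x_i|\Big)-G(x)+t(\Phi(x)-1).
\end{equation}
The function $w_0$ does not depend on $K$.

\begin{proposition}\label{prop:phase}
Let $\Lambda\geq12$ and $0\leq t\leq t_0$. There is $\psi_t\in C(\overline{B_1})$ such that $\F(D^2(\Lambda w_t))=\psi_t$ in $B_1$ in the viscosity sense. The phase $\psi=\psi_0$ satisfies
\[
 \psi=\theta\ \text{ on }Z,\qquad \psi>\theta\ \text{ on }\overline{B_1}\setminus Z,\qquad \|\psi-\theta\|_{C^\gamma(\overline{B_1})}\leq C/\Lambda,
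\]
with $C$ independent of $\Lambda$.
\end{proposition}

\begin{proof}
\emph{Step 1: the equation.} Let $w_t^\ell$ be obtained from \eqref{eq:wt} by mollifying $a$, $|\cdot|$, $f$, and $\phi$. Then
\[
 D^2w_t^\ell=\diag(d_1^\ell,\dots,d_{n-1}^\ell,-\beta_t^\ell)-S_t^\ell.
\]
The coefficient $tK'-b_i$ is zero or has the sign $s_i$. Hence, by \eqref{eq:betal},
\[
 s_id_i^\ell\geq\tfrac A2(|x_i|+\ell)^{\alpha-1}\geq\beta_t^\ell/\delta,
\]
and Lemma~\ref{lem:inverse} applies. The functions $1/d_i^\ell$ converge uniformly to the first $n-1$ entries of
\[
 T_t=\diag\Big(\frac{|x_1|^{1-\alpha}}{s_1A-tK},\dots,\frac{|x_{n-1}|^{1-\alpha}}{s_{n-1}A-tK},-\frac1{\beta_t}\Big).
\]
So $(D^2w_t^\ell)^{-1}$ converges locally uniformly off $Z$ to $N_t=(I-T_tS_t)^{-1}T_t$. Also, $\|(D^2w_t^\ell)^{-1}\|\leq4(2r+\ell)^p$ by \eqref{eq:N} and \eqref{eq:betal}. If we set $N_t=0$ on $Z$, the convergence is therefore uniform on $\overline{B_1}$. Consequently
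\[
 \F(\Lambda D^2w_t^\ell)\longrightarrow\psi_t:=\theta-\F(N_t/\Lambda)\quad\text{uniformly on }\overline{B_1}.
\]
Since $w_t^\ell\to w_t$ uniformly, the first assertion follows from stability.

\smallskip\noindent\emph{Step 2: the sign.} Take $t=0$ and drop the subscript. We have $\beta\geq(2r)^{-p}\geq\frac13$ on $\overline{B_1}\setminus Z$, so $\Lambda\beta\geq1$. The first bound in \eqref{eq:N} passes to the limit and gives
\[
 \psi-\theta=\F(-N/\Lambda)\geq\arctan\frac1{\Lambda\beta}-\frac{5n\delta}{\Lambda\beta}\geq\frac{\pi-1}{4\Lambda\beta}>0.
\]

\smallskip\noindent\emph{Step 3: H\"older continuity.} It suffices to show that $N\in C^\gamma(\overline{B_1})$. Let $x,y\in\overline{B_1}$ and $r=r(x)$. If $|x-y|\geq r/2$, then $\|N(x)\|+\|N(y)\|\leq C|x-y|^p$. If $|x-y|<r/2$, we use the identity
\[
 N_x-N_y=(I-T_xS_x)^{-1}(T_x-T_y)(I-S_yT_y)^{-1}+N_x(S_x-S_y)N_y,
\]
where subscripts now denote evaluation. This is the resolvent identity when $T_x$ and $T_y$ are invertible, and it holds in general by continuity. By \eqref{eq:Gbounds}, on the segment from $x$ to $y$ the Lipschitz constants of $1/\beta$ and $S$ are at most $Cr^{2p+\alpha-2}$ and $Cr^{\alpha-2}$, respectively. Thus \eqref{eq:p} gives
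\[
 \|N_x-N_y\|\leq C|x-y|^{1-\alpha}+Cr^{2p+\alpha-2}|x-y|\leq C|x-y|^\gamma.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:super}
If $K$ is sufficiently large, then $\psi_t\leq\psi$ for $0\leq t\leq t_0$. Hence $\Lambda w_t$ is a supersolution for the phase $\psi$.
\end{proposition}

\begin{proof}
By continuity, it suffices to consider points with $x_i\neq0$ for all $i<n$. There $M_t=D^2w_t$ exists, its inverse is $N_t$, and
\[
 \partial_tM_t=D^2\Phi-K\diag(|x_1|^{\alpha-1},\dots,|x_{n-1}|^{\alpha-1},0).
\]
Since $\|N_t\|\leq4/\beta\leq\Lambda$, we have $\frac12N_t^2\leq\Lambda^2(I+\Lambda^2M_t^2)^{-1}\leq N_t^2$. Therefore
\[
 \Lambda\,\partial_t\psi_t\leq\tr(N_t^2D^2\Phi)-\frac K2\sum_{i<n}|x_i|^{\alpha-1}|N_te_i|^2.
\]
We have $0\leq D^2\Phi\leq C_0D^2G$ and $\tr D^2G\leq2\beta$. So the first term is at most $C/\beta$, and it vanishes unless $D^2\Phi\neq0$. By Lemma~\ref{lem:G}, it is at most $C|x'|^{1-\alpha}$, with $C$ independent of $K$. On the other hand, \eqref{eq:N} gives $|N_te_i|\geq|x_i|^{1-\alpha}/(4A)$. Thus
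\[
 \Lambda\,\partial_t\psi_t\leq\Big(C-\frac K{32A^2}\Big)|x'|^{1-\alpha}\leq0
\]
for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\varepsilon<\pi$. Fix $K$ as in Proposition~\ref{prop:super}, and choose $\Lambda$ so that $\|\psi-\theta\|_{C^\gamma}\leq\varepsilon$. Let $u=\Lambda w_0$ and $g=u|_{\partial B_1}$. Then $u$ is a Lipschitz solution of \eqref{DP}. If $k=1$, all $b_i$ vanish and $u\in C^{1,\alpha}(\overline{B_1})$.

Put $W(x)=\sum_{i<n}(K'|x_i|-Ka(x_i))$, so that $\Lambda w_t=u+\Lambda t(\Phi-1+W)$. For $0<t\leq t_0$, define
\[
 \underline v_t=u+\Lambda t\max\{\Phi-1,\,|x|^2-1\},\qquad
 \overline v_t=u+\Lambda t\min\{\Phi-1+W,\,0\}.
\]
The function $\underline v_t$ is a subsolution in $B_1$, being $u$ plus a convex function. The function $\overline v_t=\min\{\Lambda w_t,u\}$ is a supersolution in $B_1$.

On $\overline{B_1}$ we have $W\geq\sum_{i<n}|x_i|$, and $\Phi\geq|x_n|$ by \eqref{eq:phi} and Jensen's inequality. Hence $\Phi+W\geq|x|\geq|x|^2$. Also $\Phi\leq1$ on $\overline{B_1}$, because \eqref{eq:phi} gives $\Phi=|x_n|$ if $|x_n|\geq\frac12$ and $\Phi\leq\frac34$ otherwise. It follows that $\underline v_t\leq\overline v_t$ on $\overline{B_1}$, and that
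\begin{equation}\label{eq:pinned}
 \underline v_t=\overline v_t=g\ \text{ on }\partial B_1,\qquad
 \underline v_t=\overline v_t=u+\Lambda t(\phi(x_n)-1)\ \text{ on }\{x'=0\}.
\end{equation}

On $\Omega'=B_1\setminus Z$ the phase lies in $(\theta,\theta+\pi)$, so Lemma~\ref{lem:comparison} applies there. By \eqref{eq:pinned}, the barriers agree on $\partial\Omega'=\partial B_1\cup Z$. Perron's method \cite[Theorem 4.1]{CIL} gives $v_t\in C(\overline{B_1})$ that solves the equation in $\Omega'$ and satisfies $\underline v_t\leq v_t\leq\overline v_t$.

At a point of $Z$, a function touching $v_t$ from above also touches $\underline v_t$ from above, and one touching $v_t$ from below also touches $\overline v_t$ from below. Both viscosity inequalities therefore hold on $Z$, and $v_t$ solves \eqref{DP} in $B_1$. These solutions differ from each other and from $u$, since
\[
 v_t(0)=u(0)+\Lambda t(\phi(0)-1),\qquad \phi(0)\leq\tfrac14.
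\]
For a phase $\psi\leq\theta$, change the signs in the example for the special value $-\theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
If $J$ contains no special value, apply Lemma~\ref{lem:comparison}. If it contains a special value $\theta$, then it contains $[\theta,\theta+\varepsilon]$ or $[\theta-\varepsilon,\theta]$ for some $\varepsilon>0$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Uniqueness at critical and supercritical phases}\label{sec:unique}

Let $\sigma_j$ denote the elementary symmetric functions of the eigenvalues. We use three published facts.
\begin{enumerate}
\item[(F1)] For $c\geq\Theta$, the set $\{A:\F(A)\geq c\}$ is convex \cite[Lemma 2.1]{Yuan}.
\item[(F2)] If $\F(A)\geq\Theta$, then $\sigma_j(A)\geq0$ for $1\leq j\leq n-1$ \cite[Lemma 2.1]{WY}.
\item[(F3)] If $\psi\in C^\infty(\overline{B_1};(\Theta,n\frac\pi2))$ and $g\in C^\infty(\partial B_1)$, then \eqref{DP} has a solution in $C^\infty(\overline{B_1})$ \cite[Theorem 1.1]{CPW}. The subsolution required there is a smooth extension of $g$ plus a large multiple of $|x|^2-1$.
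\end{enumerate}

We begin with a volume bound that does not depend on the modulus of continuity of the phase. Its first step is the Hessian measure estimate of Trudinger-Wang \cite{TW}. Related volume bounds appear in \cite{WY,CZZ}.

\begin{lemma}\label{lem:volume}
Let $0<H_0<\pi$, and let $w\in C^\infty(B_1)$ satisfy $0\leq w\leq M$ and $\Theta\leq\F(D^2w)\leq\Theta+H_0$. For $R<1$ and $L>0$,
\[
 \int_{B_R\cap\{|Dw|\leq L\}}V(D^2w)\,dx\leq C(n,H_0,M,R,L).
\]
\end{lemma}

\begin{proof}
The Newton tensors $T_j=\partial\sigma_{j+1}/\partial A$, evaluated at $A=D^2w$, are divergence free. They satisfy $\tr T_j=(n-j)\sigma_j$ and $\tr(T_jA)=(j+1)\sigma_{j+1}$. By (F2), $T_j\geq0$ for $j\leq n-2$. For any cutoff $\chi\geq0$,
\begin{align*}
 (j+1)\int\chi\,\sigma_{j+1}&=\int w\tr(T_jD^2\chi),\\
 \int\chi\,T_{n-2}Dw\cdot Dw&=\frac12\int w^2\tr(T_{n-2}D^2\chi)-(n-1)\int\chi\,w\,\sigma_{n-1}.
\end{align*}
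By induction, the integrals of $\sigma_0,\dots,\sigma_{n-1}$, and then that of $T_{n-2}Dw\cdot Dw$, are bounded on each compact subset of $B_1$.

Write $V=V(D^2w)$. From $T_{n-1}=\sigma_{n-1}I-AT_{n-2}$ and $AT_{n-1}=\sigma_nI$ we get $T_{n-1}^2=\sigma_{n-1}T_{n-1}-\sigma_nT_{n-2}$. Since $|\sigma_n|\leq V$, it follows that
\begin{equation}\label{eq:cof}
 |T_{n-1}Dw|\leq\sigma_{n-1}|Dw|+\big(V\,T_{n-2}Dw\cdot Dw\big)^{1/2}.
\end{equation}
Let $\langle Dw\rangle=(1+|Dw|^2)^{1/2}$. A direct computation gives
\[
 \diver\Big(\frac{T_{n-1}Dw}{\langle Dw\rangle}\Big)=\zeta\,\sigma_n,\qquad \zeta=\frac{n-1}{\langle Dw\rangle}+\frac1{\langle Dw\rangle^3}.
\]
The bounds on the phase imply
\[
 \cos(H_0/2)\,V\leq\operatorname{Re}\big(e^{-\ii(\Theta+H_0/2)}\det(I+\ii D^2w)\big)=\sum_{j=0}^nc_j\sigma_j,
\]
with constants $|c_j|\leq1$. Take a cutoff $\chi$ equal to one on $B_R$, and let $\mathcal I=\int\chi^2\zeta V$. Using \eqref{eq:cof} and $\langle Dw\rangle^{-2}\leq\zeta\leq n$, we obtain
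\[
 \cos(H_0/2)\,\mathcal I\leq C+\Big|\int\chi^2\zeta\sigma_n\Big|
 \leq C+2\int\chi|D\chi|\frac{|T_{n-1}Dw|}{\langle Dw\rangle}\leq C+C\,\mathcal I^{1/2}.
\]
Thus $\mathcal I\leq C$. The lemma follows because $\zeta\geq(1+L^2)^{-1}$ where $|Dw|\leq L$.
\end{proof}

Now suppose that $\alpha+\gamma\geq1$, that $\psi\in C^\gamma(\overline{B_1})$ satisfies $\Theta\leq\psi<n\frac\pi2$, and that $u\in C^{1,\alpha}(\overline{B_1})$ is a viscosity solution in $B_1$. Put $H=\psi-\Theta$ and fix $H_0\in(\max H,\pi)$. Choose smooth functions $H_j$ on $\overline{B_1}$ and $g_j$ on $\partial B_1$ with
\[
 H<H_j<H_0,\qquad g_j\leq u,\qquad H_j\to H\ \text{ and }\ g_j\to u\ \text{ uniformly}.
\]
By (F3), there are smooth solutions $u_j$ with phase $\Theta+H_j$ and boundary values $g_j$. They are strict classical subsolutions for $\psi$. Hence
\begin{equation}\label{eq:below}
 u_j\leq v\quad\text{for every supersolution $v\in C(\overline{B_1})$ with $v\geq u$ on $\partial B_1$}.
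\end{equation}
Given $\epsilon>0$, take a smooth $b$ with $u-2\epsilon\leq b\leq u-\epsilon$, and take $C_\epsilon$ so large that $b+C_\epsilon(|x|^2-1)$ has phase greater than $\Theta+H_0$. Comparison with this function gives
\begin{equation}\label{eq:barrier}
 u-2\epsilon-C_\epsilon(1-|x|^2)\leq u_j\leq u\quad\text{for large }j.
\end{equation}
In particular, the $u_j$ are uniformly bounded.

\begin{proposition}\label{prop:key}
Let $v\in C(\overline{B_1})$ be a subsolution with $v\leq u$ on $\partial B_1$. Assume either that $v=u$, or that $u_j\to u$ uniformly. Then
\[
 \limsup_{j\to\infty}\max_{\overline{B_1}}(v-u_j)\leq0.
\]
\end{proposition}

\begin{proof}
Suppose instead that $\max(v-u_j)\geq8\eta>0$ along a subsequence. By \eqref{eq:barrier}, there is $R<1$ such that $v-u_j\leq\eta$ on $\overline{B_1}\setminus B_R$ for large $j$. Let $R'=(1+R)/2$. Constants below do not depend on $j$ or $\ell$.

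\smallskip\noindent\emph{Step 1: the contact set.} Let $v_\ell$ be the convolution of $v$ with a radially nonincreasing mollifier supported in $B_\ell$. Then
\begin{equation}\label{eq:mollified}
 \F(D^2v_\ell(x))\geq\Theta+\min_{\overline{B_\ell(x)}}H\geq\Theta+(H(x)-C\ell^\gamma)^+.
\end{equation}
Indeed, the sup-convolutions of $v$ are semiconvex. Their distributional Hessians have nonnegative singular part, and their a.e.\ Hessians satisfy the subsolution inequality up to an error that tends to zero. Averaging with (F1) and passing to the limit gives \eqref{eq:mollified}. By (F2), $v$ is also subharmonic.

With $K_0$ from Lemma~\ref{lem:scaling}, set
\[
 U_\ell=e^{-s}v_\ell+\tfrac12(1-e^{-s})K_0|x|^2.
\]
Fix $s>0$ and $0<\ell_0<(1-R)/2$ so small that $|U_\ell-v|\leq\eta$ on $\overline{B_{R'}}$ for all $\ell\leq\ell_0$. For $|\xi|\leq\eta$, the maximum of $U_\ell-u_j-\xi\cdot x$ over $\overline{B_{R'}}$ is attained only in $B_R$. Let $\Gamma$ be the set of all these maximum points. On $\Gamma$ we have $X:=D^2U_\ell\leq D^2u_j=:Y$, and $D(U_\ell-u_j)$ maps $\Gamma$ onto $\overline{B_\eta}$. By the area formula,
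\begin{equation}\label{eq:ABP}
 |B_\eta|\leq\int_\Gamma\det(Y-X)\,dx.
\end{equation}

\smallskip\noindent\emph{Step 2: the phase on $\Gamma$.} Take $j$ so large that $H_j\leq H+\ell^\gamma$. By \eqref{eq:mollified} and Lemma~\ref{lem:scaling}, on $\Gamma$ we have
\[
 \min\{e^s(H-C\ell^\gamma)^+,H_0\}\leq\F(X)-\Theta\leq\F(Y)-\Theta=H_j<H_0.
\]
In particular, $e^s(H-C\ell^\gamma)\leq H+\ell^\gamma$. Since $s>0$ is fixed, it follows that
\begin{equation}\label{eq:gap}
 0\leq\F(Y)-\F(X)\leq H_j\leq C_2\ell^\gamma\quad\text{on }\Gamma.
\end{equation}

\smallskip\noindent\emph{Step 3: derivatives on $\Gamma$.} We claim that, for $j$ large depending on $\ell$,
\begin{equation}\label{eq:der}
 |Dv_\ell|\leq C,\qquad |D^2v_\ell|\leq C\ell^{\alpha-1}\quad\text{on }\Gamma.
\end{equation}
If $v=u$, this holds because $u\in C^{1,\alpha}$. In the other case, take $j$ so large that $|u_j-u|\leq\ell^{1+\alpha}$, and let $x_0\in\Gamma$. The maximum property of $x_0$ and the Taylor expansion of $u$ give an affine function $P$ with $P(x_0)=v_\ell(x_0)$ and $|DP|\leq C$, such that
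\[
 v\leq v_\ell\leq P+C\ell^{1+\alpha}\quad\text{in }B_\ell(x_0).
\]
Here the first inequality holds because $v$ is subharmonic. The function $z=P+C\ell^{1+\alpha}-v$ is superharmonic, and it is nonnegative in $B_\ell(x_0)$. The value $z_\ell(x_0)=C\ell^{1+\alpha}$ is an average of the means of $z$ over the balls $B_\rho(x_0)$ with $\rho\leq\ell$. These means are nonincreasing in $\rho$, so the mean of $z$ over $B_\ell(x_0)$ is at most $C\ell^{1+\alpha}$. Differentiating the mollifier now gives $|Dz_\ell(x_0)|\leq C\ell^\alpha$ and $|D^2z_\ell(x_0)|\leq C\ell^{\alpha-1}$. This proves \eqref{eq:der}.

Since $\alpha+\gamma\geq1$ and $|DU_\ell-Du_j|\leq\eta$ on $\Gamma$, we conclude that
\begin{equation}\label{eq:VX}
 V(X)\leq C\ell^{-n\gamma},\qquad |Du_j|\leq C_3\quad\text{on }\Gamma.
\end{equation}

\smallskip\noindent\emph{Step 4: summing over scales.} Let $\Omega_j=B_R\cap\{|Du_j|\leq C_3\}$. Combining Lemma~\ref{lem:det} with \eqref{eq:ABP}, \eqref{eq:gap}, and \eqref{eq:VX} gives
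\[
 |B_\eta|\leq C\int_{\Omega_j}\Big(\frac{H_j}{\ell^\gamma}\Big)^n\mathbf 1_{\{H_j\leq C_2\ell^\gamma\}}\,V(D^2u_j)\,dx.
\]
Given an integer $m$, choose one $j$ for which this holds at all the scales $\ell=2^{-i}\ell_0$, $1\leq i\leq m$, and add the $m$ inequalities. At each point, the nonzero weights multiplying $V(D^2u_j)$ form part of a geometric progression with ratio $2^{n\gamma}$, and each is at most $C_2^n$. Their sum is thus bounded independently of $m$. Lemma~\ref{lem:volume}, applied to $u_j$ plus a constant, gives
\[
 m|B_\eta|\leq C\int_{\Omega_j}V(D^2u_j)\,dx\leq C.
\]
This is impossible for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Suppose that $v\neq u$ is another solution. For one choice of sign, $\pm(v-u)$ has a positive maximum. Then $\pm(v-u)+\eta|x|^2$ has an interior maximum at some $x_0$ when $\eta>0$ is small. Hence $\pm(v-u)\leq P-\eta|x-x_0|^2$ for an affine function $P$, with equality at $x_0$. After adding an affine function to $v$, we may assume that $\pm(v-u)$ is positive at $x_0$ and negative on the boundary of a small ball centered at $x_0$. By translation and quadratic rescaling, we may take this ball to be $B_1$. We are then in the setting of Proposition~\ref{prop:key}.

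The first case of that proposition, together with $u_j\leq u$, shows that $u_j\to u$ uniformly. If $v\geq u$ on $\partial B_1$, then \eqref{eq:below} gives $v\geq u$ in $B_1$. If $v\leq u$ on $\partial B_1$, the second case of the proposition gives $v\leq u$ in $B_1$. Each conclusion contradicts the sign at the center.
\end{proof}

\section{Differentiable solutions in dimensions three and higher}\label{sec:C1}

We use a form of the rank-one formula of \cite[Lemma 2.3]{BO}. For $b>0$ and $\nu\in\R^n$,
\begin{equation}\label{eq:rankone}
 \F\big(\diag(d_1,\dots,d_n)+b\,\nu\otimes\nu\big)=\sum_{j=1}^n\arctan d_j+\Arg\Big(\frac1b+\sum_{j=1}^n\frac{\nu_j^2}{d_j-\ii}\Big),
\end{equation}
with the argument in $[0,\pi)$. The matrix determinant lemma gives this modulo $2\pi$. Both sides are continuous in $b$ and have the same limit as $b\to0$, so they are equal.

\begin{proof}[Proof of Theorem~\ref{thm:C1}]
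Let $\theta=\theta_k$. We may assume $2\leq k\leq n-1$, since the case $k=1$ follows from the case $k=n-1$ by a change of sign. We work on $B_{n+1}$. The rescaling $w\mapsto(n+1)^{-2}w((n+1)x)$ then gives the statement on $B_1$.

Put $s_j=1$ for $j\leq n-k$ and $s_j=-1$ otherwise. With $\phi,q,f$ as in \eqref{eq:f} and a large constant $L$, define
\[
 \rho(x)=\sum_{j=1}^n\phi(x_j)-n,\qquad u=L\sum_{j=1}^ns_jf(x_j)+f(\rho),\qquad h=\phi(\rho)-\rho.
\]
These functions are $C^{1,\alpha}$. By \eqref{eq:phi}, $\rho\geq|x|-n$, so $h=0$ for $|x|\geq n+\frac14$. Also $h(0)>0$, because $\rho(0)<0$.

\smallskip\noindent\emph{Step 1: the equation.} Fix $t\in[0,1]$, and let $w^\ell$ be obtained from $u+th$ by replacing $\phi$ and $f$ with $\phi^\ell$ and $f^\ell$ everywhere, including in $\rho$. Call the resulting inner function $\rho^\ell$. Then $D^2w^\ell=\diag(d_j)+b\,\nu\otimes\nu$, where
\begin{gather*}
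 \nu_j=(\phi^\ell)'(x_j),\qquad b=(f^\ell+t\phi^\ell)''(\rho^\ell),\\
 d_j=Ls_j(f^\ell)''(x_j)+\big((f^\ell+t\phi^\ell)'(\rho^\ell)-t\big)(\phi^\ell)''(x_j).
\end{gather*}
Choose $L$ larger than the absolute value of the last coefficient of $(\phi^\ell)''(x_j)$ on $\overline{B_{n+1}}$, for all $t\in[0,1]$ and $\ell\leq1$. Then $s_jd_j\geq L(q^\ell)''(x_j)$, with equality if $d_E(x_j)>\ell$. Similarly, $b\geq(q^\ell)''(\rho^\ell)$, with equality if $d_E(\rho^\ell)>\ell$. As $\ell\to0$, we therefore have the uniform limits
\[
 \frac1{d_j}\to\tau_j:=\frac{s_j}L\,d_E(x_j)^p,\qquad \frac1b\to\tau_0:=d_E(\rho)^p,\qquad \nu_j\to\phi'(x_j).
\]
None of these depends on $t$. The complex number in \eqref{eq:rankone} converges uniformly to
\[
 \Xi=\tau_0+\sum_{j=1}^n\frac{\phi'(x_j)^2\tau_j}{1-\ii\tau_j},\qquad \operatorname{Im}\Xi=\sum_{j=1}^n\frac{\phi'(x_j)^2\tau_j^2}{1+\tau_j^2}\geq0.
\]
If $\operatorname{Im}\Xi=0$, then $\phi'(x_j)\tau_j=0$ for every $j$, so $|x_j|\leq\frac14$ for every $j$. In that case $\rho\leq-\frac{3n}4$ and $\Xi=\tau_0>0$. Thus $\Xi$ ranges over a compact subset of $\mathbb C\setminus(-\infty,0]$, where $\Arg$ is smooth. By \eqref{eq:rankone}, $\F(D^2w^\ell)$ converges uniformly to
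\[
 \psi=\sum_{j=1}^n\Big(s_j\frac\pi2-\arctan\tau_j\Big)+\Arg\Xi.
\]
By stability, $u+th$ is a viscosity solution with this phase for every $t\in[0,1]$.

\smallskip\noindent\emph{Step 2: the phase.} The functions $\tau_0,\dots,\tau_n$ are $C^p$. So is $\phi'(y)^2d_E(y)^p$. Indeed, $\phi'$ is constant on each component of $\R\setminus E$, and two points $y,y'$ that do not lie in a common component satisfy $d_E(y),d_E(y')\leq|y-y'|$. Hence $\psi\in C^p\subset C^\gamma$.

The $j$th summand of $\psi$ lies in $(0,\frac\pi2]$ if $s_j=1$ and in $[-\frac\pi2,0)$ if $s_j=-1$. Since $0\leq\Arg\Xi<\pi$ and $2\leq k\leq n-1$,
\[
 -n\frac\pi2<-k\frac\pi2<\psi<(n-k)\frac\pi2+\pi\leq n\frac\pi2.
\]
Finally, let $z=(\frac14,\dots,\frac14)\in E^n$. Then $\psi(z)=\theta$, and for small $y>0$,
\[
 \psi(z+ye_j)=\theta-\frac{s_j}L\,y^p+O(y^{2p}).
\]
Taking $j=1$ and $j=n$ shows that $\psi$ crosses $\theta$.
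\end{proof}

\end{document}
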